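\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Root elements and $2$-coverings of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bubboloni, Lucido and Weigel. For $n\geq5$, none of the groups $SU_n(q)$ ($n\neq6$), $Sp_{2n}(q)$ ($q$ odd), $\Omega_{2n+1}(q)$ and $\Omega^\pm_{2n}(q)$ is covered by the conjugates of two proper subgroups, and for $q$ even the only such covering of $Sp_{2n}(q)$ is the one by orthogonal groups. The proof does not use the classification of the finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

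Jordan observed that the conjugates of one proper subgroup cannot exhaust a finite group. The conjugates of two proper subgroups sometimes can. For a subgroup $H$ of a finite group $G$, let $[H]$ be the union of its conjugates. As in \cite{blw}, a pair $\{H,K\}$ of proper subgroups with $G=[H]\cup[K]$ is a \emph{$2$-covering} of $G$, and $G$ is \emph{$2$-coverable} if it has one. The \emph{components} $H$ and $K$ are always taken to be maximal subgroups.

Dye \cite{dye} found a $2$-covering of the symplectic groups in characteristic $2$. Bubboloni and Lucido \cite{bl} showed that the linear groups are $2$-coverable only in dimensions $2$, $3$ and $4$. For the other classical groups, Bubboloni, Lucido and Weigel \cite{blw} proved the following theorem, which we obtain from Propositions \ref{symplectic}, \ref{unitary}, \ref{odd} and \ref{even}.

\begin{main}
Let $n\geq5$, and let $G$ be one of $SU_n(q)$ with $n\neq6$, $Sp_{2n}(q)$ with $q$ odd, $\Omega_{2n+1}(q)$ with $q$ odd, or $\Omega^\pm_{2n}(q)$. Then neither $G$ nor $G/Z(G)$ is $2$-coverable. For $q$ even, the only $2$-covering of $Sp_{2n}(q)$ has components $O^+_{2n}(q)$ and $O^-_{2n}(q)$.
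\end{main}

A $2$-covering of $G/Z(G)$ lifts to one of $G$, so it suffices to consider $G$.

The proof in \cite{blw} starts from the overgroups of Singer cycles \cite{msw} and the linear groups with large primitive prime divisors \cite{gpps}. It then goes through Aschbacher's classes for each family. The monograph \cite{bsw} goes much further and determines the $2$-coverings of all finite simple groups. Both works depend on the classification of the finite simple groups.

We use none of these results. Our argument has the same three steps in every family.
\begin{enumerate}
\item A component $K$ containing a suitable Singer cycle contains no root element.
\item The other component $H$ must then contain, up to conjugacy, every element whose unipotent part is a root element. This forces $H$ to stabilise one of two kinds of small subspace.
\item The elements missed by such an $H$ all lie in $[K]$, and they produce a root element in $K$ after all.
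\end{enumerate}
The main external input is Kantor's theorem of 1979 on groups generated by root elements \cite{kantor}, which builds on work of Fischer, Aschbacher and Timmesfeld. We also use Zsigmondy's theorem and, in the unitary case, the subgroups of $SU_3(q)$, $SU_4(2)$ and $SU_5(q)$. All of these predate the classification and are independent of it.

Testing the components against Singer cycles is the starting point of \cite{blw}. Recognising a classical group from a root element and an element of large prime order is familiar from work on generation, such as \cite{gk}. Lemma \ref{descent} is a form of the Sylow argument of Jordan and Witt \cite[\S3]{wielandt}.

\section{Preliminary facts}

Throughout, $q=p^f$ and $G$ is one of the groups in the Main Theorem, including $Sp_{2n}(q)$ with $q$ even. Its natural module $V$ has dimension $d$ over $F$, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. The form is written $(\ ,\ )$, and a \emph{point} is a $1$-space. We write $g\perp h$ for the isometry of an orthogonal sum that acts as $g$ and $h$ on the summands, and $J_k$ for a unipotent isometry with one Jordan block of size $k$. If $g$ and $h$ have coprime characteristic polynomials, the invariant subspaces of $g\perp h$ are the sums of those of $g$ and $h$. All lists of invariant subspaces below come from this remark.

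Call a nonzero proper subspace \emph{admissible} if it is nondegenerate or totally isotropic. A minimal invariant subspace of a reducible group $H$ is admissible, and every element of $[H]$ stabilises a subspace isometric to it. Call two elements \emph{incompatible} if they do not stabilise isometric admissible subspaces. Thus $H$ is irreducible if $[H]$ contains two incompatible elements.

\subsection*{Singer cycles}
Let $\eps=\pm$, read also as $\pm1$. Let $W$ be a space of dimension $2m$ that is symplectic, or orthogonal of type $\eps$. It has a cyclic group of isometries of order $q^m-\eps$ acting semiregularly on the nonzero vectors (see \cite{hu,kl}). In the symplectic case let $s_m^\eps$ be a generator. In the orthogonal case let $s_m^\eps\in\Omega(W)$ be the $c$-th power of a generator, where $c=(2,q-1)$.

For $m\geq2$, the element $s_m^-$ is irreducible. For $m\geq3$, the element $s_m^+$ has exactly two nonzero proper invariant subspaces, both totally singular of dimension $m$. These statements hold even for $\F_p$-subspaces. Indeed, an eigenvalue $\alpha$ generates $\F_{q^{2m}}$, respectively $\F_{q^m}$, over $\F_p$, and in the second case its order is too large for $\alpha^{-1}$ to be a Galois conjugate of $\alpha$.

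A unitary space of dimension $m\geq3$ has a semiregular cyclic group of isometries $\langle\sigma_m\rangle$ of order $q^m-(-1)^m$. Put $s_m=\sigma_m^{q+1}\in SU_m(q)$. For $m\geq4$, Zsigmondy's theorem \cite{zs} gives a prime $r_m$ modulo which $-q$ has order $m$. For odd $m$ we take $r_m$ to be a primitive prime divisor of $p^{2fm}-1$. Let $x_m\in\langle s_m\rangle$ have order $r_m$.

Each of $\sigma_m$, $s_m$, $x_m$ is irreducible for odd $m\geq5$. For even $m$ it has exactly two nonzero proper invariant subspaces, both totally isotropic of dimension $m/2$. Also $\sigma_3$ and $\sigma_3^2$ are irreducible, and so is $s_3$ if $q>2$. Since $\det\sigma_m$ has order $q+1$, we may choose the generators in $\sigma_k\perp\sigma_m$ so that the determinant is $1$, and we always do.

Let $|F|=p^a$ and $e\geq3$. We say that $x\in G$ has \emph{degree $e$} if $\dim[V,x]=e$ and the order $r$ of $x$ is a primitive prime divisor of $p^{ae}-1$. (These are instances of the stingray elements of \cite{gnp}.) Then $[V,x]$ is nondegenerate and irreducible under $x$, even over $\F_p$. Moreover $r>ae$, and $r$ does not divide $|GL_k(F)|$ for $k<e$. Hence, if $h$ acts on a space of dimension less than $2m$, then $s_m^-\perp h$ has a power of degree $2m$, unless $(q,m)=(2,3)$. Likewise, for odd $m\geq5$, the elements $s_m\perp h$ and $\sigma_m\perp h$ have a power of degree $m$ if $h$ acts on a space of dimension less than $m$.

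\subsection*{Root elements}
By a \emph{root element} we mean an element of one of two kinds. The first is a transvection in a symplectic or unitary group. The second is a \emph{long root element}
\[
t_{u,w}:v\mapsto v+(v,u)w-(v,w)u ,
\]
where $\langle u,w\rangle$ is a totally singular $2$-space and $G$ is orthogonal. We use the same formula and name when $G$ is symplectic, $q$ is even and $\langle u,w\rangle$ is totally isotropic. These are the long root elements of $\Omega_{2n+1}(q)\cong Sp_{2n}(q)$. A long root element $t$ satisfies $\dim[V,t]=2$, $(t-1)^2=0$ and $(v,[v,t])=0$ for all $v$.

Identify the orthogonal $4$-space $U^+$ of plus type with $\F_q^2\otimes\F_q^2$, and let $b\in SL_2(q)$ have order $q+1$. The unipotent part of $b\otimes J_2$ is a long root element. Its only nonzero proper invariant subspace is a totally singular $2$-space $\ell$. On a $2n$-space of type $\eps$ define
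\[
g^\eps=(b\otimes J_2)\perp s_{n-2}^\eps .
\]
The admissible invariant subspaces of $g^\eps$ are $\ell$, $U^+$, $(U^+)^\perp$ and, if $\eps=+$, totally singular subspaces of dimensions $n-2$ and $n$.

We need only the following consequence of Kantor's lists \cite[Theorems I and II]{kantor}. Their other entries have smaller dimension or are not absolutely irreducible. The list for transvections is restated in \cite[\S1]{eberhard}.

\begin{thm}[Kantor]\label{kantor}
Let $N$ be an absolutely irreducible proper subgroup of $G$, generated by transvections or by one $N$-class of long root elements. Then one of the following holds:
\begin{itemize}
\item[i)] $N$ is conjugate in $GL(V)$ to a subgroup of $GL_d(F_0)$, for a proper subfield $F_0$ of $F$;
\item[ii)] $G$ is symplectic, $q$ is even and $N$ is $\Omega_d^\pm(q)$ or $O_d^\pm(q)$;
\item[iii)] $G=Sp_d(2)$, the generators are transvections, and $N\cong S_{d+1}$ or $S_{d+2}$;
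\item[iv)] $p=2$, $N$ is imprimitive, and $V$ is not homogeneous for some characteristic subgroup of $N$.
\end{itemize}
\end{thm}

The condition on the class is automatic in our setting.

\begin{lemma}\label{class}
Let $t\in M\leq G$ be a long root element, and suppose that $N=\langle t^M\rangle$ is absolutely irreducible. Then $N=\langle t^N\rangle$.
\end{lemma}

\begin{proof}
Call $t_{u,w}$ and $t_{u',w'}$ \emph{opposite} if $(u,u')(w,w')-(u,w')(w,u')\neq0$. This expression is bilinear in $u\wedge w$ and $u'\wedge w'$. Opposite elements generate a subgroup of $SL_2(q)$, in which each lies in the normal closure of the other, by Dickson's theorem. If the two elements are not opposite and do not commute, we can arrange that $(u,u')=1$ and that the other three products vanish. Then $t_{u,w}$ conjugates $t_{u',w'}$ to $t_{u'+w,w'}=t_{u',w'}t_{w,w'}$, and the two elements generate a $p$-group.

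Put $X=\langle t^N\rangle$, and let $t'=t_{u',w'}$ lie in $t^M\setminus X$. No $N$-conjugate of $t'$ is opposite to a long root element of $X$. Suppose that $t'$ does not commute with some $t_{u,w}\in t^N$. With the normalisation above, the commutator $t_{w,w'}$ lies in $X$. Since $O_p(N)=1$, the Baer--Suzuki theorem gives an $N$-conjugate of $t_{w,w'}$ opposite to $t_{w,w'}$. By bilinearity it is opposite to $t'$ or to $t_{u'+w,w'}$, a contradiction. So $t'$ centralises $X$.

Hence $N$ is the central product of the $M$-conjugates of $X$, and $X$ is homogeneous over $\overline F$. Its multiplicity is at most $2$, since $\dim[V,t]=2$. So $X$ spans an algebra of dimension at least $(d/2)^2>4$, while its commuting algebra has dimension at most $4$. Thus $X$ has no other conjugate, and $X=N$.
\end{proof}

\begin{prop}\label{key}
Let $M$ be an irreducible proper subgroup of $G$ containing a root element $t$ and an element $x$ of degree $e$. Then one of the following holds:
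\begin{itemize}
\item[a)] $M$ permutes transitively the summands of a decomposition $V=V_1\perp\dots\perp V_k$ with $k\geq2$, and $[V,x]$ lies in one summand; in particular $e\leq d/2$;
\item[b)] $G$ is orthogonal, $e\equiv2\pmod4$, and $M$ normalises a subalgebra $E\cong\F_{q^2}$ of $\End_F(V)$; in particular $d$ is even;
\item[c)] $G$ is symplectic, $q$ is even, and $M$ preserves a quadratic form that polarises to $(\ ,\ )$;
\item[d)] $G=Sp_d(2)$, $t$ is a transvection, and $M\cong S_{d+1}$ or $S_{d+2}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r=|x|$ and $W=[V,x]$. Suppose first that $V$ is not homogeneous for some normal subgroup of $M$. The homogeneous components are either nondegenerate and mutually orthogonal, or totally isotropic and paired by the form. They cannot form a single pair, since $x$ would stabilise both and one of them would contain the nondegenerate space $W$. Adding paired components if necessary, we obtain an orthogonal decomposition into $k\geq2$ summands, permuted transitively by $M$.

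The summands have dimension at least $2$ unless $G$ is unitary. Otherwise $p$ would be odd, $t$ would move a summand, and $t$ would have a Jordan block of size $p$. If $x$ moved a summand, then $e\geq(r-1)\dim V_1$, which contradicts $r>ae$. So $x$ stabilises every summand, and a) holds.

Assume now that all normal subgroups of $M$ are homogeneous. Put $N=\langle t^M\rangle$ and $E=\End_N(V)$, and suppose that $E\neq F$. As $[V,t]$ is an $E$-module, $t$ is a long root element and $E$ is $M_2(\F_q)$ or $\F_{q^2}$. The prime $r$ does not divide $|\mathrm{Aut}_F(E)|$, so $x$ centralises $E$. Hence $E$ embeds in $\End_x(W)\cong\F_{q^e}$, and $E\cong\F_{q^2}$.

The adjoint map $\lambda\mapsto\bar\lambda$ preserves $E$. If it were trivial on $E$, then $(\lambda^2v,[v,t])=(\lambda v,[\lambda v,t])=0$ for all $\lambda\in E$ and $v\in V$. Squares span $E$ additively, so any $v$ with $[v,t]\neq0$ would be orthogonal to $E[v,t]=[V,t]$. This is absurd, since $[V,t]^\perp=C_V(t)$. So the involution of $\F_{q^e}$ is nontrivial on $\F_{q^2}$, that is, $e\equiv2\pmod 4$. This gives b) if $G$ is orthogonal. If $G$ is symplectic, choose $\lambda\in E$ with $\lambda+\bar\lambda=1$. Then $v\mapsto(\lambda v,v)$ is a quadratic form as in c).

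Finally let $E=F$. By Lemma \ref{class}, Theorem \ref{kantor} applies to $N$. Its case iv) is excluded by our assumption, and its cases ii) and iii) give c) and d). In case i), $x$ normalises the $F_0$-span $M_d(F_0)$ of $N$, so $x\in F^*GL_d(F_0)$. As $r\nmid|F^*|$, we get $x\in GL_d(F_0)$. Then $r$ divides $|GL_e(F_0)|$, contrary to the primitivity of $r$.
\end{proof}

\subsection*{Producing root elements}
Let $v\neq0$ be isotropic, and singular if $G$ is orthogonal. Let $Q(v)$ be the unipotent radical of the stabiliser of $\langle v\rangle$ in $G$. It consists of the elements of $G$ that fix $v$ and act trivially on $v^\perp/\langle v\rangle$. There is a surjective homomorphism $\pi:Q(v)\to v^\perp/\langle v\rangle$, equivariant under the stabiliser of $v$. For $K\leq G$ put
\[
A_K(v)=\pi(K\cap Q(v)).
\]
If $G$ is orthogonal, $\pi$ is bijective and the nonzero singular vectors correspond to long root elements. If $G$ is unitary, or symplectic with $q$ odd, the nontrivial elements of $\ker\pi$ are transvections. In these cases commutation induces a nondegenerate alternating $\F_q$-form on $v^\perp/\langle v\rangle$.

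\begin{lemma}\label{radical}
Let $G$ be unitary, or symplectic with $q$ odd, and let $K\leq G$ contain no transvection. Then $A_K(v)$ is totally isotropic for the commutator form. It is centralised by every $x\in K$ of degree $e\geq3$ that fixes $v$.
\end{lemma}

\begin{proof}
The first claim holds because $K\cap\ker\pi=1$. The group $[A_K(v),x]$ is an $\F_p\langle x\rangle$-submodule of $[V,x]$, which is irreducible and nondegenerate. Being totally isotropic, it is zero.
\end{proof}

\begin{lemma}\label{orbit}
Let $h_1,h_2,h_3\in K\leq G$, with each $\langle h_i\rangle$ semiregular on $V\setminus C_V(h_i)$. Suppose that the least common multiple of their orders exceeds the number of nonzero isotropic (singular) vectors. Then every such vector is fixed by a $K$-conjugate of some $h_i$.
\end{lemma}

\begin{proof}
Otherwise all three orders would divide the length of its $K$-orbit.
\end{proof}

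\section{Symplectic groups}

In this section $G=Sp_{2n}(q)$.

\begin{lemma}\label{sp-first}
A proper subgroup $H$ containing $J_2\perp s_{n-1}^-$ stabilises a point or a nondegenerate $2$-space, or else $q$ is even and $H$ preserves a quadratic form that polarises to $(\ ,\ )$.
\end{lemma}

\begin{proof}
This is clear if $H$ is reducible. Otherwise apply Proposition \ref{key} with $e=2n-2$. We need only exclude d). There the element of degree $e$ is an $r$-cycle with $2n-1\leq r\leq2n+2$, and its centraliser is $C_r\times S_j$ with $j\leq3$. An element of even order in this group has order at most $2r$. But $J_2\perp s_{n-1}^-$ has order $2(2^{n-1}+1)>2(2n+2)$.
\end{proof}

\begin{lemma}\label{sp-second}
Let $q$ be odd, and let $\{H,K\}$ be a $2$-covering in which $H$ stabilises a point or a nondegenerate $2$-space. Then $K$ contains a transvection.
\end{lemma}

\begin{proof}
Suppose not. Both $s_n^+$ and $s_n^-$ lie in $[K]$. So every $K$-orbit on nonzero vectors has length $q^{2n}-1$ or $(q^{2n}-1)/2$, which is prime to $p$. Hence
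\begin{equation}\label{star}
\text{every $p$-element of $K$ fixes a vector in each $K$-orbit.}
\end{equation}

Let $H$ stabilise a point. Then $s_1^-\perp x\in[K]$, where $x$ has degree $2n-2$. The two factors have coprime orders. So for some nondegenerate $2$-space $U$, the group $K$ contains $z=-1_U\perp1$ and an element of degree $2n-2$ with fixed space $U$. Take $0\neq v\in U$. By Lemma \ref{radical}, $A_K(v)=0$, and so $K\cap Q(v)=1$.

In $GU_n(q)<G$, the product of $J_n$ with a scalar of order $q+1$ stabilises no point of $V$. So $K$ contains a unipotent element $u$ with two Jordan blocks of size $n$. By \eqref{star} we may assume that $u$ fixes $v$. Since $z$ negates $v$ and is trivial on $v^\perp/\langle v\rangle$, we have $[z,u]\in K\cap Q(v)=1$. Thus $u$ stabilises $U$ and $U^\perp$, and has a Jordan block of size at most $2$, a contradiction.

Now let $H$ stabilise a nondegenerate $2$-space. If $p=3$, then $J_4\perp s_{n-2}^-\in[K]$, and $J_4^3$ is a transvection. So let $p\geq5$. The group $K$ contains a regular unipotent element $u$, whose fixed space is a point $\langle v\rangle$. By \eqref{star}, $K$ is transitive on points.

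The elements of $Q(v)$ are the maps
\[
E(w):y\mapsto y+(y,v)w+(y,w)v\qquad(w\in v^\perp),
\]
and $\pi(E(w))=w+\langle v\rangle$. Choose $\lambda\in\F_q^*\setminus\{\pm1\}$, and let $h\in GL_2(q)<Sp_4(q)$ be a Jordan block of size $2$ with eigenvalue $\lambda$. Then $h\perp s_{n-2}^-$ stabilises no nondegenerate $2$-space, and its unipotent part is conjugate to some $E(w)$ with $w\notin\langle v\rangle$. By transitivity, $A_K(v)\neq0$.

The $p$-element $u$ fixes a nonzero element of $A_K(v)$. So there is $E(w)\in K$ with $uw=w+\mu v$ and $w\notin\langle v\rangle$, which forces $\mu\neq0$. Then $K$ contains the transvection $E(w)^{-1}E(uw)=E(\mu v)$.
\end{proof}

\begin{prop}\label{symplectic}
If $q$ is odd, then $Sp_{2n}(q)$ is not $2$-coverable. If $q$ is even, its only $2$-covering is $\{O^+_{2n}(q),O^-_{2n}(q)\}$.
\end{prop}

\begin{proof}
Let $\{H,K\}$ be a $2$-covering with $J_2\perp s_{n-1}^-\in[H]$, so that $H$ is as in Lemma \ref{sp-first}. If $q$ is odd, then $s_n^-\in[K]$, and $K$ contains a transvection by Lemma \ref{sp-second}. This contradicts Proposition \ref{key} with $e=2n$.

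Let $q$ be even. We first recall why the two orthogonal groups cover $G$ (\cite{dye}; see also \cite{inglis}). If $\phi$ is one quadratic form polarising to $(\ ,\ )$, the others are $\phi+(\,\cdot\,,w)^2$ with $w\in V$. Given $g\in G$, we have $\phi(gv)+\phi(v)=(v,y)^2$ for some $y$, and $y\in C_V(g)^\perp=(g^{-1}-1)V$. The form $\phi+(\,\cdot\,,w)^2$ is $g$-invariant exactly when $(g^{-1}-1)w=y$. So $g$ preserves some such form, and only one if $C_V(g)=0$.

In particular, $s_n^\eps$ and $g^\eps$ preserve only a form of type $\eps$. Neither stabilises a point or a nondegenerate $2$-space.

Suppose that $H\neq O^-_{2n}(q)$. Then $s_n^-,g^-\in[K]$. Proposition \ref{key}, with $t$ a long root element and $e=2n$, gives $K=O^-_{2n}(q)$. Hence $s_n^+\in[H]$, and $H=O^+_{2n}(q)$.

Suppose instead that $H=O^-_{2n}(q)$. Then $[K]$ contains $g^+$ and $s_1^-\perp s_{n-1}^-$, which are incompatible. Proposition \ref{key} with $e=2n-2$ gives $K=O^+_{2n}(q)$.
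\end{proof}

\section{Unitary groups}

In this section $G=SU_n(q)$. The next lemma is read off from the subgroup lists of Mitchell and Hartley \cite{mitchell,hartley}, Dickson \cite{dickson}, and Di Martino and Wagner \cite{dw,wagner}. They are reproduced in \cite[Chapter 8]{bhr}.

\begin{lemma}\label{small}
\begin{itemize}
\item[i)] Let $q\geq3$, and let $X\leq PGU_3(q)$ contain the image $C$ of $\langle\sigma_3\rangle$. Then $X$ lies in the normaliser $C{:}3$, or $X\geq PSU_3(q)$, or $q=3$ and $X\cong PSL_2(7)$.
\item[ii)] No proper subgroup of $SU_4(2)$ has elements of both orders $5$ and $9$.
\item[iii)] An irreducible maximal subgroup of $SU_5(q)$ is the monomial group, the normaliser of $\langle s_5\rangle$, the normaliser of a subfield group $SU_5(q_0)$, or, modulo scalars, one of $SO_5(q)$ ($q$ odd), $5^2{:}Sp_2(5)$ ($5\mid q+1$), $PSL_2(11)$ and $PSU_4(2)$.
\end{itemize}
\end{lemma}

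In i), the subgroups $PSL_2(7)$ and $A_7$ of $PSU_3(5)$ do not arise, because they have no automorphism of order $|C|=21$.

\begin{lemma}\label{five}
The group $SU_5(q)$ is not $2$-coverable.
\end{lemma}

\begin{proof}
Here all orders are taken modulo scalars. The element $h=\sigma_4\perp(\det\sigma_4)^{-1}$ has order $(q^4-1)/(5,q+1)\geq15$, divisible by a primitive prime divisor $r$ of $p^{4f}-1$. It lies in none of the groups of Lemma \ref{small} iii). In the first two, an element of order divisible by $r$ has order $5$, and in $SO_5(q)$ its order divides $q^2+1$. The subfield groups and $5^2{:}Sp_2(5)$ have order prime to $r$. The last two groups have no element of order greater than $12$.

So in a $2$-covering, the component $H$ with $h\in[H]$ stabilises a nonisotropic point or a totally isotropic $2$-space. Hence $s_5\in[K]$. A primitive prime divisor of $p^{10f}-1$ is at least $11$, so $K$ is the normaliser of $\langle s_5\rangle$ or, modulo scalars, $PSL_2(11)$. Put $\lambda=(\det\sigma_3)^{-1}$. The element $\lambda J_2\perp\sigma_3^2$ is not in $[H]$. Its order is divisible by $p$ and is at least $18$, so it is not in $[K]$ either.
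\end{proof}

From now on $n\geq7$.

\begin{lemma}\label{descent}
Let $V=U\perp W$, where $\dim U\in\{3,4\}$ and $m=\dim W>\dim U$. Let $K\leq G$ contain $x=1\perp x_m$. Let $\widehat L\leq GU(U)$ be the group induced by the stabiliser of $U$ in $K$, and put $L=K\cap SU(U)\trianglelefteq\widehat L$.

If $w\perp\sigma_m\in[K]$, then $\widehat L$ contains a $GU(U)$-conjugate of $w$. If $w\perp x_m\in[K]$, then so does $L$.
\end{lemma}

\begin{proof}
The prime $r_m$ does not divide $|GU(U)|$, so $x$ is a power of the given element $y$. The Sylow $r_m$-subgroups of $G$ are cyclic, since $m>n/2$. Hence all subgroups of order $r_m$ in $K$ are $K$-conjugate, and we can choose $g\in G$ with $y^g\in K$ and $\langle x\rangle^g=\langle x\rangle$. Then $g$ stabilises $U=C_V(x)$, which proves the first claim. For the second, take the $r_m'$-part of $y^g$.
\end{proof}

\begin{lemma}\label{su-second}
Let $\{H,K\}$ be a $2$-covering in which $H$ stabilises an isotropic point or a nondegenerate $2$-space, and $K$ is irreducible. Then $K$ contains a transvection.
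\end{lemma}

\begin{proof}
Suppose not. If $H$ stabilises a $2$-space and $p\leq3$, then $J_{p+1}\perp s_{n-p-1}\in[K]$, and $J_{p+1}^p$ is a transvection. So $p\geq5$ if $H$ stabilises a $2$-space.

\smallskip
\emph{The case $q\geq3$.} Let $w=J_3$ if $H$ stabilises a $2$-space. Otherwise let $w=\mathrm{diag}(\lambda,\lambda^{-1},1)$ in an orthonormal basis, where $\lambda$ has order $q+1$. Then $w\perp x_{n-3}$ and $\sigma_3\perp\sigma_{n-3}$ lie in $[K]$. Apply Lemma \ref{descent} with $\dim U=3$. Up to conjugacy, $w\in L$ and $\sigma_3\in\widehat L$.

The image of $w$ in $PGU_3(q)$ is reducible and has order greater than $3$, so it does not lie in $C{:}3$. By Lemma \ref{small} i), the image of $\widehat L$ contains $PSU_3(q)$, or else $q=3$ and the image is $PSL_2(7)$. In the first case the nonscalar normal subgroup $L$ equals $SU(U)$, which contains transvections.

In the second case $H$ stabilises a point, and $L$ has an element of order $3$. So $A=A_K(v)\neq0$ for some isotropic $v\in U$. The set $[K]$ contains $s_n$, $s_{n-1}\perp1$ and $s_{n-2}\perp\mathrm{diag}(\lambda,\lambda^{-1})$, and hence also $s=s_{n-2}^4\perp1$.

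Put $\tau_m=|s_m|=(3^m-(-1)^m)/4$, so that $\gcd(\tau_i,\tau_j)=\tau_{\gcd(i,j)}$. There are $16\tau_n\tau_{n-1}$ nonzero isotropic vectors. The least common multiple of $\tau_n$, $\tau_{n-1}$ and $|s|$ is $61\tau_n\tau_{n-1}$ if $n=7$. For $n\geq8$ it is at least $\tau_n\tau_{n-1}\tau_{n-2}/8$, where $\tau_{n-2}\geq182$. The first two elements fix no nonzero isotropic vector. So by Lemma \ref{orbit}, $v$ is fixed by a conjugate $x'\in K$ of $x_{n-2}\perp1$.

This element $x'$ fixes no nonzero vector of $v^\perp/\langle v\rangle$. If $n$ is odd, it has degree $n-2$, and Lemma \ref{radical} gives $A=0$. If $n$ is even, apply that lemma to $1\perp x_{n-3}$. It shows that $A$ is totally isotropic in the nondegenerate $\F_3$-plane $(U\cap v^\perp)/\langle v\rangle$. So $|A|=3$, and $x'$, having odd order, centralises $A$. Both conclusions are contradictions.

\smallskip
\emph{The case $q=2$.} Here $H$ stabilises a point. The group $SU_4(2)$ contains elements $s_4$ and $\sigma_3\perp(\det\sigma_3)^{-1}$, of orders $5$ and $9$, that stabilise no isotropic point. If $n\geq9$, Lemma \ref{descent} with $\dim U=4$ and Lemma \ref{small} ii) give $SU(U)\leq K$, and $K$ contains transvections.

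Let $n$ be $7$ or $8$. A power $\rho$ of $\sigma_{n-1}\perp(\det\sigma_{n-1})^{-1}\in[K]$ acts as a scalar $\omega$ of order $3$ on a hyperplane $y^\perp$, and as $\omega^{1-n}\neq\omega$ on $y$. Assume that $\rho\in K$. The group $K$ is irreducible, and it is not monomial because $|s_7|=43$ divides $|K|$. So some $K$-conjugate $\rho'$ of $\rho$ belongs to a point $\langle y'\rangle\neq\langle y\rangle$ with $(y,y')\neq0$.

Over $\F_4$ we may scale $y'$ so that $(y,y')=1$. Then $v=y'-y$ is isotropic and orthogonal to $y$. The element $\rho^{-1}\rho'$ lies in $Q(v)$, and its image under $\pi$ is a nonzero multiple of the nonisotropic vector $y$. So it has Jordan form $J_3\perp1$, and its square is a transvection.
\end{proof}

\begin{prop}\label{unitary}
For $n\geq5$ and $n\neq6$, the group $SU_n(q)$ is not $2$-coverable.
\end{prop}

\begin{proof}
By Lemma \ref{five} we may assume that $n\geq7$. Let $\{H,K\}$ be a $2$-covering, with $s_n\in[K]$ if $n$ is odd and $s_{n-1}\perp1\in[K]$ if $n$ is even.

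Suppose that $K$ is reducible. Then $n$ is even and $K$ stabilises a nonisotropic point. So $[H]$ contains the incompatible elements $J_2\perp s_{n-2}$ and $\sigma_3\perp\sigma_{n-3}$. This contradicts Proposition \ref{key} with $e=n-3$.

Hence $K$ is irreducible, and by Proposition \ref{key} it contains no transvection. So $[H]$ contains $J_2\perp s_{n-2}$ and $J_2\perp1\perp s_{n-3}$. One of these has a power of degree greater than $n/2$, so $H$ is reducible, again by Proposition \ref{key}. A nondegenerate proper subspace invariant under the first element has dimension $2$ or $n-2$. A totally isotropic subspace invariant under the one with $s_m$, $m$ odd, is a point. Thus $H$ stabilises an isotropic point or a nondegenerate $2$-space, and Lemma \ref{su-second} gives a contradiction.
\end{proof}

\section{Orthogonal groups in odd dimension}

The first lemma covers the even-dimensional groups as well.

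\begin{lemma}\label{o-second}
Let $G$ be $\Omega_{2n+1}(q)$ or $\Omega^\eps_{2n}(q)$. Let $\{H,K\}$ be a $2$-covering in which $H$ stabilises a totally singular $2$-space or a nondegenerate $4$-space of plus type. Then $K$ contains a long root element.
\end{lemma}

\begin{proof}
Consider the following elements.
\[
\begin{array}{c|cccc}
G&h_1&h_2&h_3&h_4\\ \hline
\Omega_{2n+1}(q)&s_n^+\perp1&s_n^-\perp1&s_{n-1}^-\perp1&s_{n-1}^+\perp u\\
\Omega_{2n}^\eps(q)&s_n^\eps&s_{n-1}^{-\eps}\perp1&s_{n-1}^\eps\perp1&s_{n-2}^{-\eps}\perp u
\end{array}
\]
Here $u$ acts on a $3$-space in the first row and on a $4$-space of minus type in the second. It is a nontrivial element of $Q(v)$, for a singular vector $v$ of that space. None of the $h_i$ lies in $[H]$, so all of them lie in $[K]$. Taking the unipotent part of $h_4$, we may assume that $u\in K$.

The orders of $h_1,h_2,h_3$ are, in some order, $(q^i-1)/c$, $(q^i+1)/c$ and $(q^j-\eta)/c$. Here $(i,j,\eta)$ is $(n,n-1,-1)$ in the first row and $(n-1,n,\eps)$ in the second. The first two numbers are coprime, and the greatest common divisor of their product with the third divides $(q^2-1)/c$. So their least common multiple is at least
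\[
\frac{(q^{2i}-1)(q^j-\eta)}{c^2(q^2-1)} .
\]
The number of nonzero singular vectors is $q^{2n}-1$, respectively $(q^n-\eps)(q^{n-1}+\eps)$. The ratio of the displayed bound to this number is at least
\[
\frac{q^{n-1}-1}{c^2(q^2-1)}\geq\frac{q^2+1}{c^2}>1 .
\]
As $h_1$ and $h_2$ fix no nonzero singular vector, Lemma \ref{orbit} gives a conjugate $s\in K$ of $h_3$ that fixes $v$.

We claim that $s$ does not fix $\pi(u)$. In even dimension, $s$ fixes no nonzero vector of $v^\perp/\langle v\rangle$. In odd dimension, its fixed space there is a point whose orthogonal complement has minus type, whereas the complement of $\pi(u)$ has plus type. This proves the claim.

So $[A_K(v),s]$ is a nonzero $\F_p\langle s\rangle$-submodule of $[V,s]$. It is therefore $[V,s]$ itself or a totally singular half of it. In either case $A_K(v)$ contains a nonzero singular vector, and $K$ contains a long root element.
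\end{proof}

\begin{prop}\label{odd}
For $n\geq5$ and $q$ odd, the group $\Omega_{2n+1}(q)$ is not $2$-coverable.
\end{prop}

\begin{proof}
Let $\{H,K\}$ be a $2$-covering with $s_n^-\perp1\in[K]$. If $K$ is reducible, it stabilises a hyperplane of minus type. Then $[H]$ contains the incompatible elements $g^+\perp1$ and $s_{n-1}^-\perp J_3$. This contradicts Proposition \ref{key} with $e=2n-2$.

So $K$ is irreducible, and by Proposition \ref{key} it contains no long root element. Hence $g^+\perp1$ and $g^-\perp1$ lie in $[H]$. The second has a power of degree $2n-4>d/2$, so $H$ is reducible. The only totally singular subspace invariant under $g^-\perp1$ is $\ell$. The nonzero nondegenerate subspaces of even dimension invariant under $g^\eps\perp1$ are $U^+$ and two subspaces of type $\eps$, of dimensions $2n-4$ and $2n$. Comparing the two signs, we see that $H$ is as in Lemma \ref{o-second}, a contradiction.
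\end{proof}

\section{Orthogonal groups with Witt defect $0$ or $1$}

In this section $G=\Omega_{2n}^\eps(q)$.

\begin{lemma}\label{four}
A proper subgroup $H$ is reducible if $[H]$ contains both $g^\eps$ and an element of degree $4$.
\end{lemma}

\begin{proof}
Suppose that $H$ is irreducible. We may assume that $g^\eps\in H$; let $t$ be its unipotent part. Case a) of Proposition \ref{key} holds with $e=4$, so each summand $V_i$ contains a $4$-space of minus type.

Since $\dim[V,t]=2$, the element $t$ stabilises every summand. If it acted nontrivially on two of them, it would induce a transvection on each, contrary to $(v,[v,t])=0$. So it acts nontrivially on exactly one summand. That summand is nondegenerate, is $g^\eps$-invariant and contains $\ell$. It must be $U^+$, which has plus type, a contradiction.
\end{proof}

\begin{prop}\label{even}
For $n\geq5$, the groups $\Omega_{2n}^\pm(q)$ are not $2$-coverable.
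\end{prop}

\begin{proof}
Put
\[
h=\begin{cases}
s_{n-1}^-\perp1&\text{if $n$ is odd},\\
s_n^-&\text{if $n$ is even and $\eps=-$},\\
s_{n-2}^-\perp s_2^-&\text{if $n$ is even and $\eps=+$}.
\end{cases}
\]
A power of $h$ has degree $e>n$ with $4\mid e$. Let $\{H,K\}$ be a $2$-covering with $h\in[K]$.

Suppose that $K$ is irreducible. By Proposition \ref{key} it contains no long root element, so $g^\eps\in[H]$. Let $x$ have degree $4$. Since $C_V(x)$ has Witt index at least $2$, the element $x$ commutes with a long root element $t$. Then $tx\in[H]$, and so $x\in[H]$. By Lemma \ref{four}, $H$ is reducible.

If $\eps=+$, a totally singular $x$-invariant subspace lies in $C_V(x)$ and so has dimension at most $n-3$. From the list of invariant subspaces of $g^\eps$ we conclude, for either sign, that $H$ is as in Lemma \ref{o-second}. This is a contradiction.

So $K$ is reducible. If $n$ is odd, $K$ stabilises a point or a nondegenerate $2$-space. Then $[H]$ contains the incompatible elements $g^\eps$ and $s_{n-2}^{-\eps}\perp s_2^-$. As $n-2$ is odd, the latter has a power of degree $4$. This contradicts Lemma \ref{four}.

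If $n$ is even, then $\eps=+$ and $K$ stabilises a $4$-space of minus type. So $[H]$ contains $g^+$, $s_{n-1}^-\perp1$ and $s_{n-1}^+\perp1$. The first two are incompatible. By Proposition \ref{key} with $e=2n-2$, the group $H$ normalises a field $E\cong\F_{q^2}$ of endomorphisms.

Take a power of $s_{n-1}^+\perp1$ whose order is a primitive prime divisor of $q^{n-1}-1$. A conjugate of it lies in $H$ and, having odd order, centralises $E$. Its homogeneous components on $V$ are therefore $E$-subspaces. But since $n-1$ is odd, the two totally singular halves are nonisomorphic, so each is a homogeneous component of odd dimension $n-1$. This contradiction completes the proof.
\end{proof}

\end{document}
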